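\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The non-monotone vanishing discount problem]{Sharp convergence and divergence results for the non-monotone vanishing discount problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $G(x,D_xu,\lambda u)=c_0+\lambda V(x)$ on a closed manifold, with $G$ convex and superlinear in the momentum. Davini, Ni, Yan and Zavidovique described its solutions as $\lambda\to0^+$ when $V=0$ and the discount coefficient has positive mean for every Mather measure. We show that one measure with positive mean is enough for the convergence of the locally maximal solutions, provided an explicit number $\Theta$ is negative. Their hypothesis is the case $\Theta=-\infty$. The range is optimal: there is no bounded family if $\Theta>0$, and convergence can fail if $\Theta=0$. Under their hypothesis we prove that the converging family exists, and that diverging families are at least of order $1/\lambda$, with optimal constants. In the linear case all non-maximal solutions are then of the form $s_-/\lambda+O(1)$. The remainder need not converge: we construct a smooth Tonelli Hamiltonian on the circle for which the minimal solutions of the negatively discounted equation have no limit.
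\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected Riemannian manifold. This paper deals with the limit, as $\lambda\to0^+$, of the viscosity solutions of
\begin{equation}\label{E}\tag{E$_\lambda$}
G\big(x,D_xu,\lambda u(x)\big)=c_0+\lambda V(x)\qquad\text{in }M.
\end{equation}
Here $V\in C(M)$, $G\in C(T^*M\times\R)$, and $c_0$ is the critical value of $H:=G(\cdot,\cdot,0)$. Let $L_G(x,\xi,u)$ be the convex conjugate of $G$ in $p$, and let $L:=L_G(\cdot,\cdot,0)$. The following assumptions are in force throughout:
\begin{itemize}
\item[\bf(G1)] $G$ is $K$-Lipschitz in $u$, uniformly in $(x,p)$;
\item[\bf(G2)] $G$ is convex in $p$;
\item[\bf(G3)] $H$ is superlinear in $p$, uniformly in $x$;
\item[\bf(L4)] there is $a\in C(TM)$ such that $L_G(x,\xi,u)=L(x,\xi)-a(x,\xi)u+o(u)$ as $u\to0$, uniformly on compact subsets of $TM$.
\end{itemize}
The model is the \emph{linear case}, in which $a$ depends on $x$ only and the equation reads
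\begin{equation}\label{HJ}\tag{HJ$_\lambda$}
\lambda a(x)u+H(x,D_xu)=c_0+\lambda V(x)\qquad\text{in }M.
\end{equation}

Davini, Ni, Yan and Zavidovique \cite{DNYZ} studied \eqref{E} with $V=0$ under the condition
\begin{itemize}
\item[\bf(L5)] $\int a\,d\mu>0$ for every $\mu$ in the set $\Mis$ of Mather measures of $H$.
\end{itemize}
Their main theorem is a trichotomy: for small $\lambda$, a solution is very negative, very positive, or close to one particular critical solution $u_0$. It does not say whether the third case occurs, how many solutions it contains, or how fast the others diverge. We answer these questions. We also determine how far (L5) can be weakened, and we show by examples where convergence stops.

\subsection*{History of the problem}
The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. After the partial results of \cite{Gomes,IS}, convergence of the whole family for $a\equiv1$ was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Zavidovique \cite{Z} allowed any $a\ge0$ that is positive on the Aubry set. Chen, Fathi, Zavidovique and Zhang \cite{CFZZ} introduced (L5), for $G$ nondecreasing in $u$, and Chen \cite{Chen} studied the effect of a small potential. Increasing discount terms that vanish to higher order are treated in \cite{NZ}.

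Without monotonicity, Ni \cite{Ni} found an equation with both a converging and a diverging family. For \eqref{HJ} under (L5), it is shown in \cite{DNYZ} that the maximal solutions converge. If moreover $a$ changes sign and is nonnegative near the Aubry set, a family diverging at least like $-1/\sqrt\lambda$ is constructed there. Stability and multiplicity of solutions for fixed $\lambda$ are studied in \cite{RWY,NY,JYZ}.

The closest work beyond (L5) is that of Ni, Yan and Zavidovique \cite{NYZ1,NYZ2}, on the linear case with constant $V$. The main theorem of \cite{NYZ2} gives the convergence of the maximal solutions under three hypotheses. The Mather quotient has zero one-dimensional Hausdorff measure. There are strict subsolutions bounded below uniformly in $\lambda$. Finally, $a$ is positive on an isolated part of the Aubry set and has negative mean for the Mather measures carried by the rest.

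For $a\equiv-1$ and $V=0$, the natural object is the minimal solution. Its convergence was proved by Davini and Wang \cite{DW} when constants are critical subsolutions, and by Wang, Yan and Zhang \cite{WYZ} for generic Tonelli Hamiltonians. To our knowledge the general case had remained open.

\subsection*{Presentation of the results}
For $w\in C(M)$ and $\mu\in\Mis$, put $J(w,\mu):=\int(aw-V)\,d\mu$. Define
\[
m^-:=\min_{\mu\in\Mis}\int a\,d\mu,\qquad m^+:=\max_{\mu\in\Mis}\int a\,d\mu,\qquad \Theta:=\inf_w\,\max_{\mu\in\Mis}J(w,\mu),
\]
where $w$ ranges over the critical subsolutions. Let $\cS$ be the set of critical subsolutions with $J(w,\cdot)\le0$ on $\Mis$. Let $\E$ be the set of extreme points of $\Mis$, let $h$ be the Peierls barrier, and set
\begin{equation}\label{u0}
U_\mu(x):=\frac{\int\big(a(y,\xi)h(y,x)+V(y)\big)\,d\mu(y,\xi)}{\int a\,d\mu},\qquad
u_0:=\inf\Big\{U_\mu:\ \mu\in\E,\ \int a\,d\mu>0\Big\}.
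\end{equation}
Finally, let $c(s)$ be the critical value of $G(\cdot,\cdot,s)$, and let
\[
s_+:=\inf\{s>0: c(s)=c_0\},\qquad s_-:=\sup\{s<0:c(s)=c_0\},
\]
with $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. We will see that $s_+>0$ if $m^+>0$, and $s_-<0$ if $m^->0$.

\begin{theorem}\label{T1}
Let $m^+>0$ and $r\in(0,s_+)$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $\Theta<0$;
\item[\rm(b)] \eqref{E} has an equi-bounded family of subsolutions for small $\lambda$, no $\mu\in\E$ satisfies $\int a\,d\mu=0$, and the Mather quotient has zero one-dimensional Hausdorff measure.
\end{itemize}
Then, for small $\lambda$, there is a largest element $u_\lambda$ among the subsolutions of \eqref{E} that lie below $r/\lambda$. It is a solution, and in the linear case it is the maximal solution. As $\lambda\to0^+$, $u_\lambda$ converges uniformly to $u_0$, which is the largest element of $\cS$.

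If instead $\Theta>0$, there is no bounded sequence of subsolutions along any $\lambda_n\to0^+$.
\end{theorem}

When $m^+>0$, condition (L5) is equivalent to $\Theta=-\infty$. Indeed, (L5) lets us take $w$ very negative, while if it fails some $\mu\in\Mis$ has $\int a\,d\mu=0$. Adding a constant $A$ to $V$ lowers $\Theta$ by $A$. Hence case (a) and the last assertion settle every value of $A$ but at most one, with no condition on the Aubry set. Case (b) is needed only when $\Theta=0$. It contains the main theorem of \cite{NYZ2}, see Remark \ref{rNYZ}.

The next result is the sharp form of \cite[Theorem 1]{DNYZ}. For uniqueness we use the following condition, which holds in the linear case:
\begin{itemize}
\item[\bf(L4$'$)] $\partial_uL_G$ exists and is continuous on $TM\times(-\eps,\eps)$ for some $\eps>0$.
\end{itemize}

\begin{theorem}\label{T2}
Assume {\rm(L5)}, and let $s_-<r_-<0<r_+<s_+$. There is a function $\theta$, with $\theta(\lambda)\to0$ as $\lambda\to0^+$, such that for small $\lambda$ every solution $v$ of \eqref{E} satisfies one of
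\[
{\rm(i)}\ \ v<r_-/\lambda\ \text{ on }M;\qquad{\rm(ii)}\ \ v>r_+/\lambda\ \text{ on }M;\qquad{\rm(iii)}\ \ \|v-u_0\|_\infty\le\theta(\lambda).
\]
At least one solution satisfies {\rm(iii)}, and exactly one does under {\rm(L4$'$)}. If $s_+$ is finite and $c-c_0$ takes both signs in every neighborhood of $s_+$, there are solutions $v_\lambda$ with $\lambda v_\lambda\to s_+$ uniformly. The same holds for $s_-$.
\end{theorem}

In the linear case with $a\ge0$, no non-degeneracy condition on the Mather set is needed.

\begin{theorem}\label{T3}
Let $a\in C(M)$, $a\ge0$, $a\not\equiv0$, and $V=0$. For small $\lambda$, \eqref{HJ} has a maximal solution. As $\lambda\to0^+$, it either converges uniformly or diverges uniformly to $+\infty$. It converges as soon as $a$ is positive at one point of the projected Mather set.
\end{theorem}

Under (L5) we can locate all the solutions of \eqref{HJ}. This removes the pointwise positivity hypotheses from \cite[Theorems 3 and 4]{DNYZ} and gives the exact rate.

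\begin{theorem}\label{T4}
Consider \eqref{HJ} under {\rm(L5)}, with $\lambda$ small. There is a solution other than the maximal one if and only if $\min a<0$. In that case
\[
s_-=\sup\Big\{\frac{\int(L+c_0)\,d\mu}{\int a\,d\mu}:\ \mu\text{ closed},\ \int a\,d\mu<0\Big\}\in(-\infty,0),
\]
and every such solution $v_\lambda$ satisfies $\|v_\lambda-s_-/\lambda\|_\infty\le C$, with $C$ independent of $\lambda$ and $v_\lambda$. If the critical solutions of $H+s_-a$ are unique up to constants, the functions $v_\lambda-s_-/\lambda$ converge uniformly, and the limit does not depend on the choice of $v_\lambda$.
\end{theorem}

One might hope that bounded maximal solutions always converge, and that the remainder in Theorem \ref{T4} always converges, at least for minimal solutions. Both statements are false. Let $\T:=\R/2\pi\mathbb Z$.

\begin{theorem}\label{T5}
{\rm(i)} There is a $C^1$ Hamiltonian on $T^*\T$, uniformly convex in $p$ and with a single Mather measure, for which the following holds with $a=\cos x$ and $V=0$. We have $m^\pm=0$, equation \eqref{HJ} has solutions for all small $\lambda$, these are all bounded by one constant, and no family of solutions converges as $\lambda\to0^+$.

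{\rm(ii)} In Theorem \ref{T1}{\rm(b)}, neither the condition on $\E$ nor the condition on the Mather quotient can be removed.
\end{theorem}

\begin{theorem}\label{T6}
{\rm(i)} There is a $C^\infty$ Tonelli Hamiltonian $H$ on $T^*\T$ such that the minimal solutions of $-\lambda u+H(x,u')=c_0$ do not converge as $\lambda\to0^+$.

{\rm(ii)} There are a $C^\infty$ Tonelli Hamiltonian on $T^*\T$ and a sign-changing $a\in C^\infty(\T)$, positive on the Aubry set, such that $v_\lambda-s_-/\lambda$ does not converge, where $v_\lambda$ is the minimal solution of \eqref{HJ} with $V=0$.
\end{theorem}

We do not decide whether, in Theorem \ref{T4}, \emph{some} choice of $v_\lambda$ always makes the remainder converge.

The convergence proofs in \cite{DFIZ,CFZZ,DNYZ} use exponentially weighted measures on calibrated curves, and (L5) is what controls their mass. We bound $u_\lambda$ from below in another way, by explicit subsolutions of the form $(1-N\lambda)w+\lambda\phi$, see Proposition \ref{recovery}. The sign of $a$ plays no role in this construction.

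\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{Preliminaries}

\subsection{Notation}
We always take $\lambda\in(0,1)$. The diameter of $M$ is $D$, and $B_R:=\{(x,\xi)\in TM:\|\xi\|_x\le R\}$. Functions on $M$ are also regarded as functions on $TM$. For a measure $\mu$ on $TM$, the projection of its support to $M$ is denoted by $M_\mu$.

\subsection{Viscosity solutions}
Subsolutions and solutions are continuous and understood in the viscosity sense. We use the following facts, none of which requires monotonicity in $u$, see \cite{Barles}. Both notions are stable under uniform limits. A continuous supremum of subsolutions is a subsolution, and a minimum of two supersolutions is a supersolution. If a subsolution $u$ is not a solution, Perron's bump construction gives, for each $\eps>0$, a subsolution $\tilde u\ne u$ with $u\le\tilde u\le u+\eps$.

\subsection{Weak KAM and Aubry--Mather theory}
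Let $F\in C(T^*M)$ be convex and superlinear in $p$, with Lagrangian $L_F$. Its critical value $c[F]$ is the least $k$ for which $F(x,D_xw)=k$ has a subsolution. It is nondecreasing in $F$, and $|c[F]-c[F']|\le\sup|F-F'|$. A probability measure $\mu$ on $TM$ is \emph{closed} if it has a finite first moment and $\int D_x\phi(\xi)\,d\mu=0$ for all $\phi\in C^1(M)$. The next results can be found in \cite{FS,DS,DFIZ}, see also \cite[Section 1]{DNYZ}.
\begin{itemize}
\item[(P1)] A function $w$ is a subsolution of $F=k$ if and only if it is Lipschitz and $F(x,D_xw)\le k$ a.e. In that case
\[
w(\gamma(t_2))-w(\gamma(t_1))\le\int_{t_1}^{t_2}\big(L_F(\gamma,\dot\gamma)+k\big)\,dt
\]
for all absolutely continuous curves. Moreover, for each $\eps>0$ there is a smooth $w_\eps$ with $\|w_\eps-w\|_\infty\le\eps$ and $F(x,D_xw_\eps)\le k+\eps$.
\item[(P2)] The equation $F=k$ has a solution if and only if $k=c[F]$. For a solution $w$ and $x\in M$, there is a \emph{calibrated} curve $\gamma:(-\infty,0]\to M$ with $\gamma(0)=x$, that is, one along which the integral inequality in (P1) is always an equality.
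\item[(P3)] The minimum of $\int L_F\,d\mu$ over closed measures is $-c[F]$. The minimizers are the \emph{Mather measures} of $F$.
\end{itemize}
Subsolutions and solutions of $H=c_0$ are called \emph{critical}. They are equi-Lipschitz, and a finite-valued infimum of critical solutions is a critical solution. Let $h_t(y,x)$ be the least action of $L+c_0$ from $y$ to $x$ in time $t$. Put $h:=\liminf_{t\to\infty}h_t$ and $h_*:=\inf_{t>0}h_t$. The Aubry set is $\A:=\{y:h(y,y)=0\}$.
\begin{itemize}
\item[(P4)] The functions $h$ and $h_*$ are Lipschitz. Every critical subsolution $w$ satisfies $w(x)-w(y)\le h_*(y,x)\le h(y,x)$. The function $h(y,\cdot)$ is a critical solution, and $-h(\cdot,y)$ is a critical subsolution.
\item[(P5)] We have $M_\mu\subset\A$ for all $\mu\in\Mis$. If $y\in\A$, then $h_*(y,\cdot)=h(y,\cdot)$, and $H(y,D_yw)=c_0$ for every $C^1$ critical subsolution $w$.
\end{itemize}
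The projected Mather set is the closure of $\bigcup_{\mu\in\Mis}M_\mu$. The \emph{Mather quotient} is the metric space obtained from the pseudo-distance $h(x,y)+h(y,x)$ on $\A$.

\begin{lemma}\label{compact}
For every $B>0$ there is $R$ with the following property. If $\sup|F-H|\le B$, the Mather measures of $F$ are supported in $B_R$, and the curves in {\rm(P2)} are $R$-Lipschitz.
\end{lemma}

\begin{proof}
Let $w$ solve $F=c[F]$. The number $\kappa:=\max\{\|p\|_x:H(x,p)\le c_0+2B+1\}$ bounds the gradients of $w$ and of $w_\eps$ for $\eps\le1$. Choose $R$ such that $L+c_0-2B>\kappa\|\xi\|_x$ outside $B_R$. Along a calibrated curve, $L_F+c[F]=(w\circ\gamma)'\le\kappa\|\dot\gamma\|$ a.e., so $\|\dot\gamma\|\le R$. Next,
\[
\big(L_F+c[F]-\kappa\|\xi\|_x\big)^+\le L_F+c[F]+\eps-D_xw_\eps(\xi),
\]
and the right-hand side has integral $\eps$ for every Mather measure of $F$. Let $\eps\to0$.
\end{proof}

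In particular $\Mis$ is compact and convex. We will often use that a continuous affine function on a nonempty closed face of $\Mis$ attains its extrema at points of $\E$.

The next lemma is classical for Tonelli Hamiltonians. A result on extreme Mather measures in the continuous setting also appears in \cite{NYZ2}, and we claim no novelty here.

\begin{lemma}\label{extreme}
If $\mu\in\E$ and $w^1,w^2$ are critical subsolutions, then $w^1-w^2$ is constant on $M_\mu$.
\end{lemma}

\begin{proof}
Put $g:=w^1-w^2$ and $g_\eps:=w^1_\eps-w^2_\eps$. We may assume $\int g\,d\mu=0$. The functions $L+c_0+\eps-D_xw^i_\eps(\xi)$ are nonnegative and have integral $\eps$. Hence $\int|D_xg_\eps(\xi)|\,d\mu\le2\eps$. For $\phi\in C^1(M)$, letting $\eps\to0$ in $\int D_x(g_\eps\phi)(\xi)\,d\mu=0$ gives $\int g\,D_x\phi(\xi)\,d\mu=0$. So $(1\pm\tau g)\mu$ are closed probability measures for small $\tau>0$. Their average is minimizing, hence both are. Since $\mu$ is extreme, $g=0$ on $M_\mu$.
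\end{proof}

\subsection{Freezing the unknown}
For $v\in C(M)$, put
\[
F_v(x,p):=G(x,p,\lambda v(x))-\lambda V(x).
\]
Then $v$ is a subsolution, or a solution, of \eqref{E} exactly when it is one of $F_v=c_0$. Thus (P1) and (P2) apply to \eqref{E}. We have $c[F_v]\le c_0$ for subsolutions, and $c[F_v]=c_0$ for solutions.

\section{Convergence and divergence in the general case}

In this section we prove Theorems \ref{T1} and \ref{T2}, except for the assertion on the linear case, which is checked in Section \ref{smax}. We begin by relating the size of solutions to the $K$-Lipschitz function $c$. One-sided derivatives of perturbed critical values are used in \cite{NY} to study stability.

\begin{lemma}\label{deriv}
The right and left derivatives of $c$ at $0$ are $m^+$ and $m^-$.
\end{lemma}

\begin{proof}
Let $\mu\in\Mis$, and let $\mu_s$ be a Mather measure of $G(\cdot,\cdot,s)$ for $|s|\le1$. By Lemma \ref{compact}, (P3) and (L4),
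\[
s\int a\,d\mu+o(s)\le c(s)-c_0\le s\int a\,d\mu_s+o(s).
\]
Every accumulation point of $\mu_s$ as $s\to0$ is closed and has action $-c_0$, so it lies in $\Mis$. Divide by $s$ and let $s\to0^\pm$.
\end{proof}

\begin{lemma}\label{apriori}
For every $r>0$ there are $\kappa_r$ and $C_r$ such that the following holds for small $\lambda$. Let $v$ be a subsolution of \eqref{E} with $\lambda|v|\le r$ at some point. Then $\lambda|v|<r+1$ on $M$, $v$ is $\kappa_r$-Lipschitz, and
\[
c(\lambda v(x))-c_0\le C_r\lambda\qquad\text{for all }x\in M.
\]
If $v$ is a solution, then $|c(\lambda v(x))-c_0|\le C_r\lambda$.
\end{lemma}

\begin{proof}
Let $\kappa_r:=\max\{\|p\|_x:H(x,p)\le c_0+K(r+1)+\|V\|_\infty\}$. On the open set $\{\lambda|v|<r+1\}$, the function $v$ is locally $\kappa_r$-Lipschitz. If $\lambda\kappa_rD<1$, a minimizing geodesic issued from the given point cannot leave this set, which is therefore $M$. It follows that $\sup|F_v-G(\cdot,\cdot,\lambda v(x))|\le C_r\lambda$, with $C_r:=K\kappa_rD+\|V\|_\infty$. Now compare critical values.
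\end{proof}

We next identify the candidate limit.

\begin{proposition}\label{formula}
If $m^+>0$ and $\cS\ne\emptyset$, then $u_0$ is a critical solution and is the largest element of $\cS$.
\end{proposition}

\begin{proof}
Let $\mu\in\E$ satisfy $\int a\,d\mu>0$. Such a measure exists because $m^+>0$. Let $w$ be a critical subsolution and $x\in M$. By (P4) and Lemma \ref{extreme}, the function $w+h(\cdot,x)$ is equal on $M_\mu$ to a constant $k\ge w(x)$. Therefore
\begin{equation}\label{Jk}
J(w,\mu)=\big(k-U_\mu(x)\big)\int a\,d\mu .
\end{equation}
If $w\in\cS$, this gives $w(x)\le U_\mu(x)$. So $u_0$ lies above every element of $\cS$.

Now take $w=h(z,\cdot)$ with $z\in M_\mu$. Evaluating at $z$ gives $k=h(z,x)=w(x)$. By \eqref{Jk}, $U_\mu=w-J(w,\mu)/\int a\,d\mu$. Thus $U_\mu$ is a critical solution and $J(U_\mu,\mu)=0$. Being finite, $u_0$ is a critical solution too.

It remains to check that $J(u_0,\mu)\le0$ for all $\mu\in\E$. If $\int a\,d\mu>0$, then $u_0-U_\mu$ is a nonpositive constant on $M_\mu$, so $J(u_0,\mu)\le J(U_\mu,\mu)=0$. If $\int a\,d\mu\le0$, pick $w\in\cS$. Then $u_0-w$ is a nonnegative constant on $M_\mu$, so $J(u_0,\mu)\le J(w,\mu)\le0$.
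\end{proof}

\begin{remark}
Under (L5), the inequality $u_0(x)\int a\,d\mu\le\int(a\,h(\cdot,x)+V)\,d\mu$ extends from $\E$ to $\Mis$. Hence $u_0=\min_{\mu\in\Mis}U_\mu$. For $V=0$ this is the formula of \cite[Theorem 2.3]{DNYZ}, without the assumption that $a\ge0$ on the Mather set.
\end{remark}

The following separation argument is in the spirit of the duality methods of \cite{Gomes,IMT}.

\begin{lemma}\label{dual}
Let $Z\subset M$ be closed, $f\in C(TM)$ and $R>0$. Assume that $\int f\,d\mu<0$ for every $\mu\in\E$ with $M_\mu\subset Z$. Then there are $N\ge0$, $\delta>0$ and $\phi\in C^1(M)$ such that
\[
f(x,\xi)+D_x\phi(\xi)+\delta\le N\big(L(x,\xi)+c_0\big)\qquad\text{for }x\in Z,\ \|\xi\|_x\le R.
\]
\end{lemma}

\begin{proof}
The Mather measures with $M_\mu\subset Z$ form a closed face of $\Mis$, so they all satisfy $\int f\,d\mu<0$. Let $X:=\{(x,\xi)\in B_R:x\in Z\}$. If the conclusion fails, the convex set
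\[
\{N(L+c_0)-D\phi-f:\ N\ge0,\ \phi\in C^1(M)\}\subset C(X)
\]
misses the open cone of positive functions. By the Hahn--Banach and Riesz theorems, there is a probability measure $\mu$ on $X$ for which all its elements have nonpositive integral. Scaling $\phi$ shows that $\mu$ is closed. Letting $N\to\infty$ shows that $\mu\in\Mis$. Taking $N=0$ and $\phi=0$ gives $\int f\,d\mu\ge0$, a contradiction.
\end{proof}

\begin{proposition}\label{recovery}
Let $Z\subset M$ be closed. Let $w$ be a critical subsolution with $J(w,\mu)<0$ for every $\mu\in\E$ such that $M_\mu\subset Z$. For small $\lambda$ there are Lipschitz functions $w_\lambda$ with $\|w_\lambda-w\|_\infty=O(\lambda)$ and
\[
G(x,D_xw_\lambda,\lambda w_\lambda)\le c_0+\lambda V\qquad\text{a.e. in }Z.
\]
\end{proposition}

\begin{proof}
Let $\kappa$ be a Lipschitz constant of $w$. Choose $R$ so that, for $\|p\|_x\le\kappa+1$ and $|s|\le1$, the supremum in $G(x,p,s)=\sup_\xi\big(p(\xi)-L_G(x,\xi,s)\big)$ is attained in $B_R$. Apply Lemma \ref{dual} to $f=aw-V$, and set
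\[
w_\lambda:=(1-N\lambda)w+\lambda\phi .
\]
Let $N\lambda\le1$. For a.e. $x\in Z$ and all $\|\xi\|_x\le R$,
\begin{align*}
D_xw_\lambda(\xi)&\le(1-N\lambda)(L+c_0)+\lambda\big(N(L+c_0)-aw+V-\delta\big)\\
&=L-\lambda aw+c_0+\lambda V-\lambda\delta .
\end{align*}
By (L4), $L-\lambda aw=L_G(x,\xi,\lambda w_\lambda)+o(\lambda)$ uniformly on $B_R$. For small $\lambda$ the error is at most $\lambda\delta$, and we also have $\|D_xw_\lambda\|_x\le\kappa+1$ and $\lambda|w_\lambda|\le1$. Taking the supremum over $\xi$ gives the result.
\end{proof}

The next proposition constrains all possible limits, whatever the sign of $a$.

\begin{proposition}\label{limits}
Let $\lambda_n\to0^+$, and let $v_n$ be subsolutions of {\rm(E$_{\lambda_n}$)} converging uniformly to $v$. Then $v\in\cS$. If the $v_n$ are solutions, then for each $x\in M$ there is $\mu\in\E$ such that
\[
J(v,\mu)=0\qquad\text{and}\qquad v(x)=v(y)+h(y,x)\quad\text{for all }y\in M_\mu .
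\]
\end{proposition}

\begin{proof}
By stability, $v$ is a critical subsolution. For $\mu\in\Mis$, the inequality $c[F_{v_n}]\le c_0$ and (P3) give
\[
\int\big(L_G(y,\xi,\lambda_nv_n)+\lambda_nV\big)\,d\mu\ge-c_0=\int L\,d\mu .
\]
Subtract the right-hand side, divide by $\lambda_n$ and use (L4). We obtain $J(v,\mu)\le0$.

Suppose now that the $v_n$ are solutions. Let $\gamma_n$ be calibrated for $v_n$, with $\gamma_n(0)=x$. These curves are equi-Lipschitz by Lemma \ref{compact}. Put $T_n:=1/\lambda_n$, and let $\mu_n$ be the image under $(\gamma_n,\dot\gamma_n)$ of the uniform probability on $[-T_n,0]$. Along a subsequence $\mu_n\to\mu$. The limit is closed, since $|\int D\phi\,d\mu_n|\le2\lambda_n\|\phi\|_\infty$. By (P1), the function
\[
\Delta_n(t):=\int_{-t}^0\big(L(\gamma_n,\dot\gamma_n)+c_0\big)\,ds-v(x)+v(\gamma_n(-t))
\]
is nonnegative and nondecreasing. Calibration and (L4) give
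\[
\Delta_n(T_n)=\int(av-V)\,d\mu_n+o(1).
\]
In particular $\Delta_n(T_n)$ is bounded, so $\int(L+c_0)\,d\mu_n=O(\lambda_n)$ and $\mu\in\Mis$. Consequently
\[
0\le\lim_n\Delta_n(T_n)=J(v,\mu)\le0 .
\]
For $y=\gamma_n(-t)$ with $0<t\le T_n$, we have $0\le h_*(y,x)+v(y)-v(x)\le\Delta_n(T_n)$. Integrate against $\mu_n$, pass to the limit and use (P5). We find that $\mu$ is a zero of
\[
\nu\mapsto-J(v,\nu)+\int\big(h(y,x)+v(y)-v(x)\big)\,d\nu .
\]
Both terms are nonnegative, continuous and affine on $\Mis$. So both vanish at some point of $\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A bounded sequence of subsolutions is equi-Lipschitz by Lemma \ref{apriori}. Its accumulation points lie in $\cS$ by Proposition \ref{limits}. Since $\cS=\emptyset$ when $\Theta>0$, the last assertion follows.

\emph{Step 1: construction of $u_\lambda$.} By Lemma \ref{deriv} and the choice of $r$, there is $\delta>0$ with $c(s)-c_0\ge\delta s$ on $[0,r]$. Let $\mathcal F_\lambda$ be the set of subsolutions lying below $r/\lambda$. If $v\in\mathcal F_\lambda$ and $v(x)\ge0$, Lemma \ref{apriori} gives $\delta\lambda v(x)\le C_r\lambda$. Hence
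\begin{equation}\label{upper}
v\le C_r/\delta\qquad\text{for all }v\in\mathcal F_\lambda .
\end{equation}
There is an equi-bounded family of subsolutions, by Proposition \ref{recovery} with $Z=M$ in case (a) and by assumption in case (b). For small $\lambda$ it belongs to $\mathcal F_\lambda$. The supremum $u_\lambda$ of $\mathcal F_\lambda$ may be taken over the elements lying above this family, and these are $\kappa_r$-Lipschitz. So the $u_\lambda$ are equi-bounded and equi-Lipschitz subsolutions. For small $\lambda$ we have $u_\lambda<r/\lambda$, and the bump construction shows that $u_\lambda$ is a solution.

Let $u=\lim u_{\lambda_n}$ be an accumulation point as $\lambda\to0^+$. By Propositions \ref{limits} and \ref{formula}, both $u$ and $u_0$ belong to $\cS$, and $u\le u_0$. We must prove that $u\ge u_0$.

\emph{Step 2: case} (a). Choose a critical subsolution $w_*$ with $J(w_*,\cdot)<0$ on $\Mis$. For $t\in(0,1)$, Proposition \ref{recovery} applies to $w:=(1-t)u_0+tw_*$ with $Z=M$. For small $\lambda$ we have $w_\lambda\in\mathcal F_\lambda$, so $u\ge w$. Let $t\to0$.

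\emph{Step 3: case} (b). Put $g:=u_0-u\ge0$. By (P4), $|g(x)-g(y)|\le h(x,y)+h(y,x)$. Hence $g(\A)$ is a compact set of Lebesgue measure zero. We can thus choose $0<\eta'<\eta$, with $\eta$ arbitrarily small, such that $[\eta',\eta]\cap g(\A)=\emptyset$. Set
\[
Z:=\{g\ge\eta'\},\qquad w:=\tfrac12(u+u_0-\eta).
\]
Let $\mu\in\E$ with $M_\mu\subset Z$. By Lemma \ref{extreme}, $g$ is equal on $M_\mu$ to a constant $g_\mu>\eta$. Then
\[
J(w,\mu)=J(u,\mu)+\frac{g_\mu-\eta}2\int a\,d\mu=J(u_0,\mu)-\frac{g_\mu+\eta}2\int a\,d\mu .
\]
Since $\int a\,d\mu\ne0$, one of these two expressions shows that $J(w,\mu)<0$. Let $w_\lambda$ be given by Proposition \ref{recovery}. Outside $Z$ we have $w\le u-(\eta-\eta')/2$. So $\{w_{\lambda_n}>u_{\lambda_n}\}\subset Z$ for large $n$. The function $\max\{u_{\lambda_n},w_{\lambda_n}\}$ is then an a.e. subsolution on $M$, and it belongs to $\mathcal F_{\lambda_n}$. Hence $w_{\lambda_n}\le u_{\lambda_n}$. In the limit $w\le u$, that is, $g\le\eta$. Therefore $g=0$.
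\end{proof}

To construct diverging solutions we use a fixed point argument. It is adapted from the one used by Jing, Mitake and Tran \cite{JMT} for generalized ergodic problems.

\begin{proposition}\label{exist}
Let $r_1<r_2$ satisfy $(c(r_1)-c_0)(c(r_2)-c_0)<0$. For small $\lambda$, equation \eqref{E} has a solution $s_\lambda/\lambda+z_\lambda$, with $s_\lambda\in(r_1,r_2)$ and $z_\lambda$ bounded independently of $\lambda$.
\end{proposition}

\begin{proof}
Put $B:=K(|r_1|+|r_2|+1)+\|V\|_\infty$ and $B':=\max|H(\cdot,0)|$. Let
\[
\kappa:=\max\{\|p\|_x:H(x,p)\le2B+B'\},
\]
and assume $\lambda\kappa D\le1$. Fix $x_0\in M$. Let $X$ be the compact convex set of pairs $(z,s)$ such that $z$ is $\kappa$-Lipschitz, $z(x_0)=0$ and $s\in[r_1,r_2]$. For $\eps>0$ and $(z,s)\in X$, let $y$ be the unique solution of the classical discounted equation
\[
\eps y+G\big(x,D_xy,s+\lambda z(x)\big)-\lambda V(x)=0 .
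\]
By the comparison principle, $y$ depends continuously on $(z,s)$, and $|\eps y|\le B+B'$. Thus $y$ is $\kappa$-Lipschitz. Let $\sigma$ be the sign of $c(r_1)-c_0$, and let $\Pi$ be the projection of $\R$ onto $[r_1,r_2]$. By Schauder's theorem, the map
\[
(z,s)\mapsto\Big(y-y(x_0),\ \Pi\big(s+\sigma(-\eps y(x_0)-c_0)\big)\Big)
\]
has a fixed point in $X$. Letting $\eps\to0$ along a subsequence, we get $(z,s)\in X$ and $k\in\R$ with
\[
G(x,D_xz,s+\lambda z)-\lambda V=k\quad\text{in }M,\qquad s=\Pi\big(s+\sigma(k-c_0)\big).
\]
By (P2), $|k-c(s)|\le\lambda(K\kappa D+\|V\|_\infty)$. For small $\lambda$, $s=r_1$ would give $\sigma(k-c_0)>0$, and $s=r_2$ would give $\sigma(k-c_0)<0$. Both contradict the equation for $s$. So $s\in(r_1,r_2)$ and $k=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{deriv}, $|c(s)-c_0|\ge\delta_0|s|$ on $[r_-,r_+]$ for some $\delta_0>0$. Let $\Sigma_\lambda$ be the set of solutions satisfying neither (i) nor (ii). Since $\Theta=-\infty$, it is nonempty for small $\lambda$ by Theorem \ref{T1}. If $v\in\Sigma_\lambda$, then $\lambda v(x)\in[r_-,r_+]$ at some point $x$, because $M$ is connected. Lemma \ref{apriori}, with $r=\max|r_\pm|$, shows that $v$ is $\kappa_r$-Lipschitz and $|v(x)|\le C_r/\delta_0$. So all elements of $\Sigma_\lambda$ are bounded by one constant $C$.

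Let $v$ be a limit of functions $v_n\in\Sigma_{\lambda_n}$, with $\lambda_n\to0^+$. Then $v\in\cS$, so $v\le u_0$. Given $x$, the measure $\mu$ of Proposition \ref{limits} has $\int a\,d\mu>0$ by (L5). By \eqref{Jk}, $v(x)=U_\mu(x)\ge u_0(x)$. Hence $v=u_0$, and $\theta(\lambda):=\sup_{v\in\Sigma_\lambda}\|v-u_0\|_\infty$ tends to $0$.

Assume now (L4$'$). We linearize along a calibrated curve, compare \cite{CFZZ,RWY}. Let $u,v\in\Sigma_\lambda$, and let $\gamma$ be calibrated for $v$ with $\gamma(0)=x$. It is $R$-Lipschitz, with $R$ independent of $\lambda$ and $v$. By (P1), the function $z:=(u-v)\circ\gamma$ satisfies, almost everywhere,
\[
\dot z\le L_G(\gamma,\dot\gamma,\lambda u)-L_G(\gamma,\dot\gamma,\lambda v)=-\lambda\beta z,\qquad
\beta:=-\int_0^1\partial_uL_G(\gamma,\dot\gamma,\lambda v+\tau\lambda z)\,d\tau .
\]
Here $\beta=a(\gamma,\dot\gamma)+o(1)$ uniformly as $\lambda\to0^+$. Calibration also gives
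\[
\int_{-t}^0\big(L(\gamma,\dot\gamma)+c_0\big)\,ds\le2C+\lambda t(KC+\|V\|_\infty).
\]
Apply Lemma \ref{dual} with $f=-a$ and $Z=M$, and integrate along $\gamma$. For small $\lambda$ we obtain
\[
\int_{-t}^0\beta\,ds\ge\frac{\delta t}2-2\|\phi\|_\infty-2NC\qquad\text{for all }t>0 .
\]
Thus $z(0)\le z(-t)\exp(-\lambda\int_{-t}^0\beta)$, which tends to $0$ as $t\to\infty$. So $u\le v$, and $u=v$ by symmetry.

The last assertion follows from Proposition \ref{exist}, applied to intervals $[r_1,r_2]$ shrinking to $s_\pm$, and a diagonal argument.
\end{proof}

\begin{remark}
Uniqueness can fail under (L4) alone. Take $V=1$ and $G=\|p\|_x^2+g(u)$, where $g$ is Lipschitz and equals $u+2u^2\sin(1/u)$ near $0$. The function $g$ is not injective on any interval $(0,\eps)$. So, for arbitrarily small $\lambda$, two different constants close to $1$ solve \eqref{E}.
\end{remark}

\section{The linear case}

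We now take $G=a(x)u+H(x,p)$ with $a\in C(M)$. By (P3),
\begin{equation}\label{cconv}
c(s)=\max_{\mu\text{ closed}}\int(sa-L)\,d\mu ,
\end{equation}
so $c$ is convex. By (P1) and continuity, every subsolution $v$ of \eqref{HJ} satisfies
\begin{equation}\label{pointwise}
\lambda a(x)v(x)\le c_0+\|V\|_\infty-\min H\qquad\text{for all }x\in M .
\end{equation}

\subsection{The maximal solutions}\label{smax}
Suppose that $a(x_1)>0$ for some $x_1$. By \eqref{pointwise}, there is $r_0>0$ such that $\lambda v(x_1)\le r_0$ for every subsolution $v$. For small $\lambda$ it follows that
\begin{equation}\label{global}
\lambda v<r_0+1\quad\text{on }M .
\end{equation}
Indeed, otherwise $\lambda v=r_0$ at some point, and Lemma \ref{apriori} is contradicted. For fixed $\lambda$, the subsolutions above a given one are therefore equi-bounded, hence equi-Lipschitz. So, whenever a subsolution exists, the supremum $u_\lambda$ of all subsolutions is a subsolution. By the bump construction it is the maximal solution.

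If $m^+>0$, then $s_+=+\infty$ by convexity. By \eqref{global}, and by \eqref{upper} with $r=r_0+1$, all subsolutions are bounded above by one constant. The restriction $v\le r/\lambda$ in Theorem \ref{T1} is then void for small $\lambda$. This completes the proof of that theorem.

\begin{remark}\label{rNYZ}
In \cite[Theorem 1.1]{NYZ2}, the Aubry set splits into two parts at positive distance. On the first, which carries a Mather measure, $a$ is positive. The Mather measures carried by the second have $\int a\,d\mu<0$. Multiplying test functions by a cutoff shows that the normalized restriction of a Mather measure to either part is closed. So each $\mu\in\E$ is carried by one part, and $\int a\,d\mu\neq0$. Moreover $m^+>0$, so subsolutions that are uniformly bounded below are equi-bounded. Hence Theorem \ref{T1}(b) applies, and the subsolutions need not be strict.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
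A nonpositive critical subsolution is a subsolution of \eqref{HJ} for every $\lambda$. So the maximal solutions $u_\lambda$ exist for small $\lambda$ and are uniformly bounded below. By \eqref{global} and Lemma \ref{apriori}, they are equi-Lipschitz. Define
\[
\mathcal W:=\{w\text{ critical subsolution}:\ c[H+\tau aw]\le c_0\text{ for some }\tau>0\},\qquad\bar u:=\sup_{w\in\mathcal W}w .
\]
The set $\mathcal W$ contains the nonpositive critical subsolutions, and $\bar u$ is either Lipschitz or identically $+\infty$. We claim that $u_\lambda\to\bar u$ uniformly.

Let $w\in\mathcal W$, and let $\phi$ be a subsolution of $H(x,D_x\phi)+\tau aw=c_0$. Subtracting a constant, we may assume $\phi\le w$. For $t:=\lambda/\tau\le1$, put $w_\lambda:=(1-t)w+t\phi\le w$. Since $a\ge0$ and $H$ is convex,
\[
\lambda aw_\lambda+H(x,D_xw_\lambda)\le\lambda aw+(1-t)c_0+t(c_0-\tau aw)=c_0\qquad\text{a.e.}
\]
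Hence $u_\lambda\ge w_\lambda$, and $\liminf u_\lambda\ge\bar u$. This proves the claim if $\bar u\equiv+\infty$.

Conversely, if a critical subsolution $w$ satisfies $w\le u_\lambda$ for one value of $\lambda$, then $w\in\mathcal W$. Indeed, $H(x,D_xu_\lambda)+\lambda aw\le c_0$ a.e. When $\bar u$ is finite, it follows that $\min u_\lambda$ is bounded above, so the $u_\lambda$ are equi-bounded. It also follows that $u-\eps\in\mathcal W$ for every accumulation point $u$ and every $\eps>0$. Thus $u\le\bar u$, and the claim is proved.

Finally, let $a$ be positive at a point of the projected Mather set. Then $\int a\,d\mu>0$ for some $\mu\in\Mis$. For $w\in\mathcal W$, (P3) gives $\int aw\,d\mu\le0$, so $\min w\le0$. Hence $\bar u$ is finite.
\end{proof}

\subsection{The diverging solutions}
For sign-changing $a$, it is known that a strict subsolution yields two solutions, see \cite{JYZ} and the references there. The point of Theorem \ref{T4} is to locate all of them.

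\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{global}, alternative (ii) of Theorem \ref{T2} with $r_+=r_0+1$ does not occur. Alternative (iii) holds only for the maximal solution.

Suppose $a\ge0$. Then $c$ is nondecreasing, so $c<c_0$ on $(-\infty,0)$ by Lemma \ref{deriv}, and we may take $r_-=-1$. A solution $v<-1/\lambda$ would give $c_0=c[F_v]\le c(-1)+\lambda\|V\|_\infty$, which is false for small $\lambda$. So the solution is unique.

Suppose $a(x_2)<0$. Dirac masses on the zero section are closed, so \eqref{cconv} shows that $c(s)\to+\infty$ as $|s|\to\infty$. The convex function $c-c_0$ is negative just to the left of $0$. Hence its only zeros are $s_-\in(-\infty,0)$ and $0$, it changes sign at both, and
\[
|c(s)-c_0|\ge\delta\min\{|s|,|s-s_-|\}\qquad\text{for all }s\in\R
\]
with some $\delta>0$. The formula for $s_-$ follows from \eqref{cconv}, since $s_-$ is the least $s$ with $c(s)\le c_0$. By Theorem \ref{T2}, non-maximal solutions exist.

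Let $v$ be one of them. By \eqref{pointwise}, $\lambda v(x_1)\le r$ and $\lambda v(x_2)\ge-r$ for a fixed $r$. So $\lambda|v|\le r$ somewhere, and Lemma \ref{apriori} gives
\[
\min\{|v(x)|,\,|v(x)-s_-/\lambda|\}\le C_r/\delta\qquad\text{for all }x\in M.
\]
By Theorem \ref{T2}, $v<s_-/(2\lambda)$. Therefore $\|v-s_-/\lambda\|_\infty\le C_r/\delta$.

The functions $v_\lambda-s_-/\lambda$ are equi-bounded and equi-Lipschitz. They solve \eqref{HJ} with $H$ replaced by $\hat H:=H+s_-a$, whose critical value is $c_0$. The right derivative of $c$ at $s_-$ is negative. So, by Lemma \ref{deriv}, $\int a\,d\mu<0$ for all Mather measures of $\hat H$. By Proposition \ref{limits}, every accumulation point $\hat v$ is a critical solution of $\hat H$ with $\max_\mu J(\hat v,\mu)=0$, the maximum being over these measures. The function $k\mapsto\max_\mu J(\hat v+k,\mu)$ is strictly decreasing. Hence two accumulation points that differ by a constant are equal.
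\end{proof}

\section{Counterexamples}

\subsection{Bounded solutions without a limit}

\begin{proof}[Proof of Theorem \ref{T5}{\rm(i)}]
For $q\ne0$, let
\[
\vartheta(q):=\tfrac19\big(2+\sin\log\log(e+1/|q|)\big).
\]
Define $\Phi\in C^{1}(\R)$ by $\Phi(q):=2\int_0^q(q-t)\vartheta(t)\,dt$. Then $q^2/9\le\Phi(q)\le q^2/3$. For each $t\neq0$, $\vartheta(\lambda t)-\vartheta(\lambda)\to0$ as $\lambda\to0^+$. By dominated convergence,
\begin{equation}\label{slow}
\lambda^{-2}\Phi(\lambda q)-\vartheta(\lambda)q^2\to0\qquad\text{locally uniformly in }q .
\end{equation}
Put $\Psi(q):=q+\Phi(q)$, $w(x):=-\sin2x$, and $H(x,p):=\Psi(p-w'(x))$. Since $w$ solves $H=0$, we have $c_0=0$. The Lagrangian is $\Psi^*(\xi)+w'(x)\xi$, where $\Psi^*\ge0$ vanishes only at $\xi=1$. So the only Mather measure is the uniform measure on $\{\xi=1\}$, and $m^\pm=0$.

With $u=w+z$, equation \eqref{HJ} becomes
\begin{equation}\label{ex1}
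z'+\Phi(z')+\lambda(w+z)\cos x=0 .
\end{equation}
Let $z$ be Lipschitz and satisfy \eqref{ex1} a.e. on $[0,2\pi]$. Multiplying by $e^{\lambda\sin x}$ and integrating gives
\begin{equation}\label{return}
z(2\pi)-z(0)=\frac\pi2\lambda^2+O(\lambda^3)-\int_0^{2\pi}e^{\lambda\sin x}\Phi(z')\,dx ,
\end{equation}
where the term $O(\lambda^3)$ does not depend on $z$.

Let $z$ be a periodic viscosity solution. By \eqref{return}, $\|z'\|_{L^2}=O(\lambda)$. Then \eqref{ex1} gives $\|(w+z)\cos x\|_{L^1}=O(1)$. Together these bounds show that $z$ is bounded, uniformly in $\lambda$ and $z$. Let $q_*<0$ be the minimum point of $\Psi$. Since $\Psi(q_*)<0$, the supersolution test shows that $z(x)-q_*x$ has no local minimum on $\R$ when $\lambda$ is small. This function tends to $+\infty$ as $x\to+\infty$, so it is nondecreasing. Hence $z'\ge q_*$ a.e., and $z$ is a classical solution of
\begin{equation}\label{ode}
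z'=P\big(-\lambda(w+z)\cos x\big),
\end{equation}
where $P$ is the inverse of $\Psi|_{[q_*,\infty)}$. Note that $P$ is $C^1$ near $0$, with $P(0)=0$ and $P'(0)=1$.

Now solve \eqref{ode} on $[0,2\pi]$ with $z(0)=k$. Uniformly for bounded $k$, we have $z'=-\lambda(w+k)\cos x+o(\lambda)$. Since $\int_0^{2\pi}(w+k)^2\cos^2x\,dx=\pi(k^2+\frac12)$, formulas \eqref{slow} and \eqref{return} give
\[
z(2\pi)-z(0)=\pi\lambda^2\Big(\tfrac12-\vartheta(\lambda)\big(k^2+\tfrac12\big)+o(1)\Big).
\]
For small $\lambda$ this is positive at $k=0$ and negative at $k=3$, so a periodic solution exists. Moreover, every solution $u$ of \eqref{HJ} satisfies
\[
u(0)^2=\frac1{2\vartheta(\lambda)}-\frac12+o(1).
\]
The right-hand side has lower limit $1$ and upper limit $4$ as $\lambda\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}{\rm(ii)}]
\emph{The condition on $\E$.} Let $H$ be as above, let $u_\lambda$ be the maximal solutions of that example, and fix $N>2\sup_\lambda\|u_\lambda\|_\infty$. On $\T^2$, put $\alpha(y):=1-\cos y$, $V:=0$, and
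\[
\tilde H(x,y,p,q):=H(x,p)+q^2-4N^2\sin^2y,\qquad\tilde a(x,y):=\cos x+\alpha(y).
\]
The critical value is $0$. There are two extreme Mather measures, which project to the uniform measures on the circles $\{y=0\}$ and $\{y=\pi\}$. The means of $\tilde a$ are $0$ and $2$. The subsolution $w(x)$ is strict off these circles, so their union is the Aubry set. By Lemma \ref{extreme} and (P4), the Mather quotient has at most two points.

Inserting $u_\lambda(x)-N\alpha(y)$ in the left-hand side of the discounted equation gives
\[
\alpha\big[\lambda(u_\lambda-N\alpha-N\cos x)-3N^2(2-\alpha)\big].
\]
This is nonpositive where $\alpha\ge3/2$, by the choice of $N$. It is nonpositive elsewhere for small $\lambda$. So we have an equi-bounded family of subsolutions.

Conversely, any subsolution $\tilde u$ satisfies $\lambda\tilde a\tilde u+H(x,\partial_x\tilde u)\le4N^2\sin^2y$ a.e. By Fubini's theorem and stability, $\tilde u(\cdot,0)$ is a subsolution of the one-dimensional equation. So the maximal solution on $\T^2$ equals $u_\lambda$ on $\{y=0\}$, and it does not converge.

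\emph{The condition on the Mather quotient.} Let $b\in C(\T)$ be odd, positive on $(0,2)$ and zero on $[2,\pi]$. Let $\ell\in C_c^\infty(\R)$ satisfy $\ell(p)=p$ on $[-2,2]$. Put $\omega(u):=\eps\min\{u^2,1\}(\sin\log|u|)^+$, with $\omega(0)=0$. Take $V:=\cos x$ and
\[
G(x,p,u):=\big((|p|-1)^+\big)^2+b(x)p+u\cos x+\omega(u)\ell(p)\sin x .
\]
For small $\eps>0$, conditions (G1)--(G3) and (L4) hold, with $a=\cos x$ and $c_0=0$. We have $L=|\xi-b|+|\xi-b|^2/4$. Testing closedness with $\phi=\cos x$ shows that the Mather measures are the probability measures on $\{b=0\}\times\{0\}$. The extreme ones are Dirac masses at points where $\cos x\ne0$, and $m^+=1$. The constant $1$ solves \eqref{E} for every $\lambda$.

If $\omega=0$ on $[\lambda,3\lambda]$, the function $1+(|x|-2)^+$ on $[-\pi,\pi]$ is a subsolution. Then $u_\lambda(\pi)\ge\pi-1$.

Suppose instead that $\omega(\lambda)>0$, and let $1+z$ be a subsolution. By convexity in $p$,
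\[
\big(b+\omega(\lambda+\lambda z)\sin x\big)z'+\lambda z\cos x\le0\qquad\text{a.e.}
\]
Letting $x\to0$ gives $z(0)\le0$. On $(0,\pi/2)$ the function $z^+$ is nonincreasing, hence zero. Near any zero of $z$ in $[\pi/2,\pi)$, the coefficient of $z'$ has a positive lower bound, so $(z^+)'\le Cz^+$ there. By Gronwall's lemma, $z\le0$ on $[0,\pi]$. The same argument applies to $z(-x)$, so $u_\lambda\equiv1$.

Both situations occur for arbitrarily small $\lambda$, so $u_\lambda$ does not converge.
\end{proof}

\subsection{Minimal solutions without a limit}
We first prescribe a family of smooth functions $u_\lambda$, and then choose a Hamiltonian for which $u_\lambda$ is a solution exactly when $1/\lambda$ is an integer. Let $\rho(\lambda):=e^{-1/\lambda^2}\sin^2(\pi/\lambda)$, with $\rho(0)=0$. We identify $\T$ with $[-\pi,\pi]$.

\begin{lemma}\label{design}
There are a smooth $H:T^*\T\to\R$, a smooth even function $\chi\ge0$ with $\chi\not\equiv0$, and even functions $u_\lambda$, smooth in $(x,\lambda)$ for $\lambda$ near $0$, such that:
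\begin{itemize}
\item[\rm(i)] $H_{pp}\ge1$ and $H(-x,-p)=H(x,p)$;
\item[\rm(ii)] for $|x|\notin(1,2)$, we have $H=p^2+p\sin x$ and $u_\lambda=\chi=0$;
\item[\rm(iii)] $-\lambda u_\lambda+H(x,u_\lambda')=\rho(\lambda)\chi(x)$;
\item[\rm(iv)] $\beta_\lambda(x):=H_p(x,u'_\lambda(x))>0$ on $(0,\pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on $[0,\pi]$ and extend by symmetry, which preserves smoothness by (ii). Take $W\in C_c^\infty((1,2))$ with $W\ge0$ and $W\not\equiv0$. Multiply it by a positive constant so that
\begin{equation}\label{W}
\int_1^2\frac{W-(W')^2}{\sin x}\,dx=0 .
\end{equation}
Put $w:=W'\sin x$, $q:=p-w'(x)$, and $H_0(x,p):=q^2+q\sin x$. For $u=w+z$, the equation $H_0(x,u')=\lambda u$ reads
\begin{equation}\label{zeq}
(z')^2+z'\sin x=\lambda(w+z).
\end{equation}
For $j=1,2$ and small $|\lambda|$, let $z^j_\lambda$ be the solution on $[1,2]$ of
\[
z'=\tfrac12\Big(-\sin x+\sqrt{\sin^2x+4\lambda(w+z)}\Big),\qquad z(j)=0 .
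\]
It is smooth in $(x,\lambda)$ and solves \eqref{zeq}. It vanishes for $\lambda=0$, and also for $x$ near $j$. Expanding \eqref{zeq} in powers of $\lambda$ gives
\[
z^j_\lambda(x)=\lambda W(x)+\lambda^2\int_j^x\frac{W-(W')^2}{\sin y}\,dy+O(\lambda^3).
\]
By \eqref{W}, the difference $z^1_\lambda-z^2_\lambda$ is $\lambda^3$ times a smooth function of $(x,\lambda)$.

Fix a nondegenerate compact interval $I\subset(1,2)$ on which $W'>0$. Let $\eta$ be smooth, equal to $0$ near and to the left of $\min I$, and equal to $1$ near and to the right of $\max I$. Let $\chi\ge0$ be smooth, nonzero, and supported in the interior of $I$. Put $z_\lambda:=(1-\eta)z^1_\lambda+\eta z_\lambda^2$, extended by $0$ outside $[1,2]$, and $u_\lambda:=w+z_\lambda$. The error
\[
E(x,\lambda):=H_0(x,u_\lambda')-\lambda u_\lambda
\]
is $\lambda^3$ times a smooth function. It vanishes for $x$ outside a compact subset of the interior of $I$.

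On $I$ we have $z_0'=0$ and $\partial_\lambda z'_\lambda|_{\lambda=0}=W'>0$. So there is a smooth function $\Lambda(x,q)$, defined for $x\in I$ and small $|q|$, with $\Lambda(x,z_\lambda'(x))=\lambda$. In particular $\Lambda(x,0)=0$. Put
\[
Q(x,q):=\chi(x)\rho(\Lambda(x,q))-E(x,\Lambda(x,q)),
\]
and $Q:=0$ for $x\notin I$. Then $Q$ is $q^3$ times a smooth function. Let $\zeta\in C_c^\infty((-1,1))$ equal $1$ near $0$, and define
\[
H(x,p):=H_0(x,p)+\zeta(q/\eps)\,Q(x,q).
\]
Then $H_{pp}=2+O(\eps)$, so (i) holds for a small fixed $\eps$. Property (ii) holds by construction, and so does (iii) for small $|\lambda|$. Finally, $\beta_\lambda=\sin x$ outside $[1,2]$, and $\beta_\lambda\to\sin x$ uniformly as $\lambda\to0$. This gives (iv).
\end{proof}

By (iii) at $\lambda=0$, the critical value of $H$ is $0$.

\begin{lemma}\label{jump}
Let $a\in C^\infty(\T)$ be even, with $a=-1$ on $[-2,2]$ and $a(\pi)<0$. For small $\lambda>0$, every solution $v$ of
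\begin{equation}\label{ex2}
\lambda a(x)v+H(x,v')=0\qquad\text{in }\T
\end{equation}
satisfies $v\ge u_\lambda$. If $1/\lambda$ is an integer, then $u_\lambda$ is the minimal solution, and it vanishes at $0$. Otherwise, every solution satisfies $v(0)\ge1-\cos1$.
\end{lemma}

\begin{proof}
We have $au_\lambda=-u_\lambda$. By convexity and Lemma \ref{design}(iii), the function $f:=v-u_\lambda$ satisfies
\[
\beta_\lambda f'+\lambda af\le-\rho(\lambda)\chi\qquad\text{a.e.}
\]
On $(0,\pi)$, put $\Omega(x):=\exp\big(\lambda\int_1^xa/\beta_\lambda\big)$. Since $a(\pi)<0$ and $\beta_\lambda=\sin x$ near $\pi$, we have $\Omega(x)\to0$ as $x\to\pi$. Integrating $(\Omega f)'$ from $x$ to $\pi$ gives
\begin{equation}\label{Om}
\Omega(x)f(x)\ge\rho(\lambda)\int_x^\pi\frac{\Omega\chi}{\beta_\lambda}\,dy\ge0\qquad\text{for }x\in(0,\pi).
\end{equation}
The function $v(-x)$ is also a solution, so $v\ge u_\lambda$ on $\T$. If $1/\lambda$ is an integer, then $\rho(\lambda)=0$ and $u_\lambda$ itself solves \eqref{ex2}.

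Suppose $\rho(\lambda)>0$. On $(0,1]$ we have $f=v$, and $\Omega$ is a positive multiple of $\tan(x/2)^{-\lambda}$. By \eqref{Om} and symmetry, $v(x)\ge k|x|^\lambda$ on $[-1,1]$ for some $k=k(\lambda)>0$. Since $v$ is Lipschitz and $\lambda<1$, this forces $v(0)>0$. So $v>0$ on $[-1,1]$, where the equation reads
\[
v'(v'+\sin x)=\lambda v .
\]
By the supersolution test, $v$ has no local minimum in $(-1,1)$. Therefore $v$ is nonincreasing on $[0,1]$ or nondecreasing on $[-1,0]$. By symmetry we may assume the former. Then $v'\le0$ and $v'(v'+\sin x)>0$ a.e. in $(0,1)$, so $v'<-\sin x$ there. Integrating, we get $v(0)\ge v(1)+1-\cos1\ge1-\cos1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
If \eqref{ex2} has a solution, it has a minimal one. Indeed, by (P1) the minimum of two solutions is a solution. The solutions below a given one lie above $u_\lambda$, so they are equi-Lipschitz, and their infimum is a uniform limit of solutions. By Lemma \ref{jump}, the values at $0$ of the minimal solutions have no limit as $\lambda\to0^+$.

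(i) Take $a\equiv-1$. Then $c(s)=-s$, so solutions exist for small $\lambda$ by Proposition \ref{exist}.

(ii) Take $a$ as in Lemma \ref{jump}, with $\max a>0$. Let $m(x):=\min_pH(x,p)$. By Lemma \ref{design} at $\lambda=0$, the function $m$ vanishes at $0$ and $\pi$ and is negative elsewhere. The minimum point of $H(x,\cdot)$ is a smooth odd function of $x$, so it is the derivative of some $\phi\in C^\infty(\T)$. It follows that
\[
c[H+sa]=\max_\T\,(m+sa).
\]
This is negative for small $s>0$ and tends to $+\infty$ as $s\to+\infty$. So it vanishes at some $\sigma>0$.

Put $\tilde H:=H+\sigma a$. Its critical value is $0$, and $\phi$ is a critical subsolution. By (P5), its Aubry set lies in $\{m+\sigma a=0\}$. This set contains neither $0$ nor $\pi$, so $a=-m/\sigma>0$ on it. Thus Theorem \ref{T4} applies to $\tilde H$ and $a$, with $s_-=-\sigma$. A function $v$ solves $\lambda av+\tilde H(x,v')=0$ if and only if $v-s_-/\lambda$ solves \eqref{ex2}. Hence $v_\lambda-s_-/\lambda$ is the minimal solution of \eqref{ex2}, and it does not converge.
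\end{proof}

\end{document}
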